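\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}

\newcommand{\dend}{\operatorname{Dend}}
\newcommand{\bt}{\mathbb{Y}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\av}{\operatorname{Av}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\qsym}{\operatorname{QSym}}
\newcommand{\modu}{\operatorname{mod}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newenvironment{proof}{\begin{trivlist}\item{\bf{Proof.}}}
  {\hfill\rule{2mm}{2mm}\end{trivlist}}

\title{Towers of algebras and the dendriform Hopf algebra}
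\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We prove that a tower of algebras whose induction and restriction
  functors define a Hopf algebra has at most $r(r+1)^{n-1}$ simple
  modules in degree $n$, where $r$ is their number in degree $1$. This
  sharp bound excludes the dendriform Hopf algebra and many other
  combinatorial Hopf algebras. We then categorify the dendriform Hopf
  algebra in two weaker senses, one of which gives the tower
  conjectured by Hivert, Novelli and Thibon.
\end{abstract}

\section{Introduction}

The free dendriform algebra on one generator has a basis indexed by
planar binary trees. Loday and Ronco \cite{LR} have shown that it
becomes a Hopf algebra once a unit is added. It sits between the
noncommutative symmetric functions and the Malvenuto--Reutenauer Hopf
algebra of permutations \cite{MR}. Chapoton \cite{C} has lifted its
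product, and part of the dendriform operad, to functors between
categories of modules over the Tamari lattices.

For a Hopf algebra, the classical kind of categorification is a tower
of algebras $(A_n)_{n\geq 0}$, in which the product comes from
induction and the coproduct from restriction. The symmetric groups give
the symmetric functions in this way, and the $0$-Hecke algebras give
the quasi-symmetric and the noncommutative symmetric functions
\cite{KT}. It is natural to ask which other combinatorial Hopf algebras
can be reached.

Zelevinsky's theory \cite{Z} deals with the semisimple case. Much less
is known in general. Bergeron and Li \cite{BL} have given axioms for
towers, and Bergeron, Lam and Li \cite{BLL} have proved that these
axioms force $\dim A_n=(\dim A_1)^n\,n!$. This restricts the tower, but
leaves a lot of room for the Hopf algebra. For the dendriform Hopf
algebra, there was even a candidate of dimension $n!$. Hivert, Novelli
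and Thibon \cite[\S 5]{HNT} have found unitriangular matrices, indexed
by trees, whose entries add up to $n!$, and have conjectured that they
are the Cartan matrices of a tower. Virmaux \cite{V} has studied the
question for towers of monoids, and has categorified the product and
the coproduct separately.

The aim of this article is to settle the question for the dendriform
Hopf algebra, by means of a restriction that applies to all towers. We
obtain the following results.
\begin{itemize}
\item If induction is exact and defines with restriction a Hopf
  algebra, then $A_n$ has at most $r(r+1)^{n-1}$ simple modules, where
  $r$ is the number of simple $A_1$-modules (Theorem \ref{bound}). This
  excludes the Hopf algebras of Loday--Ronco, Malvenuto--Reutenauer and
  Connes--Kreimer, for every choice of basis.
\item Under the axioms of Bergeron and Li and for $r=1$, the bound is
  reached in all degrees exactly when the Hopf algebra is that of
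  quasi-symmetric functions, with its fundamental basis (Theorem
  \ref{extremal}).
\item The tower conjectured by Hivert, Novelli and Thibon exists
  (Theorem \ref{hnt}). It categorifies the dendriform Hopf algebra at
  the derived level. Induction cannot be exact in any such tower
  (Proposition \ref{not_exact}).
\item The modules over the Tamari lattices categorify the dendriform
  Hopf algebra by exact functors, which are not adjoint to each other
  (Theorem \ref{tamari}).
\end{itemize}

The main tool is the commutation relation $DU-UD=\Id$ of Stanley
\cite{S} and Fomin \cite{F}, which was brought to towers in \cite{BLL}.
The new idea is to compare the trace of $DU$, which depends only on the
ranks of the Grothendieck groups, with a lower bound coming from
Frobenius reciprocity.

Two points remain open. The article \cite{HNT} also suggests quivers
for small $n$, and we do not claim that our algebras have these
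quivers. We also do not know whether the Grothendieck ring of a tower
in the sense of Bergeron and Li is always commutative.

\section{General setup}

\subsection{Permutations}

Permutations in $\sym_n$ are written as words $\sigma_1\cdots\sigma_n$.
For an interval $I$ of positions, $\sigma|_I$ is the corresponding
factor of $\sigma$, standardized. The standardized subwords made of the
letters at most $k$ and of the letters greater than $k$ are denoted by
$\sigma^{\leq k}$ and $\sigma^{>k}$. Taking inverses exchanges these
two kinds of restriction.

Let $J$ be a subset of $[1,n]$ of size $j$, let $\alpha\in\sym_{n-j}$
and $\beta\in\sym_j$. We write $\alpha\sqcup_J\beta$ for the
permutation $\pi$ whose $j$ largest letters are at the positions $J$,
with $\pi^{\leq n-j}=\alpha$ and $\pi^{>n-j}=\beta$. Two special cases
will be used. The skew sum $\sigma\ominus\tau$ is the word $\sigma$,
shifted above $\tau$, followed by $\tau$. The permutation
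$\sigma\oplus 1$ is the word $\sigma$ followed by a new largest letter.

A \textbf{cut} of $\sigma\in\sym_n$ is an integer $i$ in $[0,n]$ such
that the first $i$ letters are the $i$ largest. The \textbf{blocks} of
$\sigma$ are the intervals of positions between consecutive cuts.

Let $\av_n$ be the set of permutations in $\sym_n$ that avoid the
pattern $132$. An occurrence of $132$ always lies inside one block. The
avoiding permutations are closed under inversion, restrictions,
$\ominus$ and $\sigma\mapsto\sigma\oplus1$.

\subsection{Planar binary trees}

Let $\bt_n$ be the set of planar binary trees with $n\geq 0$ vertices,
numbered from left to right. For $x\in\bt_n$, let $R(x)$ be the set of
pairs $(i,j)$ such that $j$ lies in the right subtree of $i$. This set
determines $x$, and the Tamari order is given by inclusion of these
sets \cite{HT}.

The decreasing tree $T(\sigma)$ of a permutation has its root at the
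largest letter. Its two subtrees are the decreasing trees of the
factors on both sides of this letter. One has
\begin{equation}
  \label{right_sets}
  (i,j)\in R(T(\sigma))\iff i<j \text{ and } \sigma_i>\sigma_l
  \text{ for all } i<l\leq j .
\end{equation}

\begin{lemma}
  \label{descend}
  The maps $\sigma\mapsto\sigma|_I$ and
  $(\alpha,\beta)\mapsto\alpha\sqcup_J\beta$ induce, through $T$,
  well-defined order-preserving maps $x\mapsto x|_I$ and
  $(x,y)\mapsto x\sqcup_J y$ on trees.
\end{lemma}
\begin{proof}
  By \eqref{right_sets}, the set $R(T(\sigma|_I))$ is the restriction
  of $R(T(\sigma))$ to $I$.

  Let now $\pi=\alpha\sqcup_J\beta$ and $i<j$. If $i\notin J$, then
  $(i,j)$ is in $R(T(\pi))$ if and only if $[i,j]$ does not meet $J$
  and the corresponding pair is in $R(T(\alpha))$. If $i\in J$, let
  $j'$ be the last element of $J$ in $[i,j]$. Then $(i,j)$ is in
  $R(T(\pi))$ if and only if $j'=i$ or the pair corresponding to
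  $(i,j')$ is in $R(T(\beta))$. These conditions depend only on
  $R(T(\alpha))$ and $R(T(\beta))$, and are increasing in these sets.
\end{proof}

Every tree is the decreasing tree of exactly one avoiding permutation.
It is obtained by making, at each vertex, the letters of the left
subtree larger than those of the right subtree. We will use this to
identify $\bt_n$ with $\av_n$.

\subsection{Dendriform Hopf algebra}

The group $\bigoplus_n\ZZ\sym_n$ is a Hopf algebra \cite{MR}. The
product of $\sigma\in\sym_m$ and $\tau\in\sym_n$ is the sum of all
$\pi$ such that $\pi|_{[1,m]}=\sigma$ and $\pi|_{[m+1,m+n]}=\tau$. The
coproduct is $\Delta\pi=\sum_k\pi^{\leq k}\otimes\pi^{>k}$.

Let us send each tree $x$ to the sum of the permutations $\sigma$ with
$T(\sigma)=x$. This makes $\dend=\bigoplus_{n\geq0}\ZZ\bt_n$ a Hopf
subalgebra \cite{LR}. Its product and coproduct are given by
\begin{equation}
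  \label{lr}
  x*y=\sum_{\substack{z|_{[1,m]}=x\\ z|_{[m+1,m+n]}=y}} z,
  \qquad\qquad
  \Delta z=\sum_{\substack{J,\,x,\,y\\ x\sqcup_J y=z}} x\otimes y ,
\end{equation}
where $x\in\bt_m$ and $y\in\bt_n$ in the first formula. See \cite{AS}
for these operations in terms of splitting and grafting.

The bilinear form $\langle\sigma,\tau\rangle=\delta_{\sigma,\tau^{-1}}$
on permutations restricts to a bilinear form on $\dend$.

\subsection{Towers of algebras}

Fix an algebraically closed field $\kk$. All algebras and modules are
finite-dimensional over $\kk$, and modules are left modules.

A \textbf{tower} is a sequence of algebras $(A_n)_{n\geq0}$ with
$A_0=\kk$, together with injective unital morphisms
$\rho:A_m\otimes A_n\to A_{m+n}$. These must be associative, and must
be the obvious identifications when $m$ or $n$ is zero. They define
functors $\Ind$ and $\Res$.

Let $G_n$ be the Grothendieck group of $A_n$-modules, let $g_n$ be the
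number of simple $A_n$-modules, and let $G=\bigoplus_n G_n$. We write
$[M:L]$ for the multiplicity of a simple module $L$ in $M$. The simple
modules over $A_m\otimes A_n$ are the tensor products of simple
modules. Restriction therefore gives maps
$\Delta_{m,n}:G_{m+n}\to G_m\otimes G_n$, whose sum is a coproduct
$\Delta$ on $G$.

\begin{definition}
  A tower is a \textbf{Hopf tower} if the induction functors are exact,
  and if the product that they define on $G$ satisfies
  $\Delta(xy)=\Delta(x)\Delta(y)$.

  A Hopf tower is \textbf{dualizing} if restriction preserves
  projective modules, and if one has
  \begin{equation}
    \label{dual}
    \dim\Hom(\Res P,N)=\dim\Hom(P,\Ind N)
  \end{equation}
  for every projective $A_{m+n}$-module $P$ and every
  $A_m\otimes A_n$-module $N$.
\end{definition}

Condition \eqref{dual} says that the coproduct on the Grothendieck
group of projective modules is dual to the product of $G$. The towers
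of \cite{BL,BLL}, whose two Grothendieck groups are dual Hopf algebras,
are thus dualizing Hopf towers.

\section{Counting simple modules}

In this section, $(A_n)$ is a Hopf tower and $r=g_1$. For $n\geq1$ and
a simple $A_n$-module $L$, let
\begin{equation}
  \label{def_c}
  c(L)=\sum_N\,[\Ind N:L]\,[\Res L:N],
\end{equation}
where $N$ runs over the simple $A_{n-1}\otimes A_1$-modules.

\begin{lemma}
  \label{trace}
  The sum of $c(L)$ over all simple $A_n$-modules $L$ is equal to
  $r(g_0+g_1+\dots+g_{n-1})$.
\end{lemma}
\begin{proof}
  For each simple $A_1$-module $S$, define operators $U_S$ and $D_S$ on
  $G$ by
  \begin{equation}
    U_S(x)=xS,\qquad \Delta_{k-1,1}(x)=\sum_S D_S(x)\otimes S
    \qquad (x\in G_k),
  \end{equation}
  with $D_S=0$ on $G_0$. As $\Delta$ is multiplicative and $S$ is
  primitive, one has
  \begin{equation}
    \Delta_{k,1}(xS)=x\otimes S+\sum_{S'}D_{S'}(x)\,S\otimes S'.
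  \end{equation}
  The coefficient of $S$ in the second factor gives
  $D_SU_S=\Id+U_SD_S$.

  Let $t_k$ be the trace of $D_SU_S$ on $G_k$, and let $t_{-1}=0$. The
  trace of $U_SD_S$ on $G_k$ is $t_{k-1}$. Hence $t_k=g_k+t_{k-1}$, so
  that $t_{n-1}=g_0+\dots+g_{n-1}$.

  Let us compute the same trace in the basis of simple modules. One
  finds
  \begin{equation}
    t_{n-1}=\sum_{M,L}\,[\Ind(M\otimes S):L]\,[\Res L:M\otimes S],
  \end{equation}
  where $M$ and $L$ run over the simple modules of $A_{n-1}$ and $A_n$.
  It remains to sum over the $r$ choices of $S$.
\end{proof}

\begin{lemma}
  \label{positive}
  One has $c(L)\geq1$ for every simple $A_n$-module $L$. If the tower
  is dualizing and $c(L)=1$, then the restriction of $L$ to
  $A_{n-1}\otimes A_1$ is simple.
\end{lemma}
\begin{proof}
  The module $\Res L$ is not zero. Let $N$ be any of its simple
  submodules. By Frobenius reciprocity, there is a nonzero map
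  $\Ind N\to L$. Both factors of the term $N$ in \eqref{def_c} are then
  positive.

  Assume that the tower is dualizing, and let $N'$ be a simple quotient
  of $\Res L$. Let $P$ be the projective cover of $L$. Then $N'$ is a
  quotient of $\Res P$, and \eqref{dual} gives
  \begin{equation}
    [\Ind N':L]=\dim\Hom(P,\Ind N')=\dim\Hom(\Res P,N')\geq 1.
  \end{equation}
  So the term $N'$ in \eqref{def_c} is also positive.

  If $c(L)=1$, it follows that the socle and the top of $\Res L$ are
  both isomorphic to the same simple module $N$, and that
  $[\Res L:N]=1$. If $\Res L$ were not simple, its socle would lie in
  its radical, and $N$ would occur twice.
\end{proof}

\begin{theorem}
  \label{bound}
  In a Hopf tower with $g_1=r$, one has for all $n\geq1$
  \begin{equation}
    \label{ineq}
    g_n\leq r\,(g_0+g_1+\dots+g_{n-1}),
  \end{equation}
  and therefore $g_n\leq r(r+1)^{n-1}$.
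\end{theorem}
\begin{proof}
  The first inequality follows from Lemmas \ref{trace} and
  \ref{positive}. It shows that the partial sums of the $g_i$ grow by a
  factor at most $r+1$ at each step. So
  $g_0+\dots+g_{n-1}\leq(r+1)^{n-1}$, which gives the second one.
\end{proof}

The bound is reached for $r=1$ by the $0$-Hecke algebras \cite{KT}, and
for every $r$ by the $0$-Ariki--Koike--Shoji algebras \cite{HNT2}.

\begin{corollary}
  \label{nogo}
  There is no Hopf tower whose Grothendieck group is isomorphic, even
  as a graded group, to a free unital dendriform algebra on $r\geq1$
  generators of degree $1$. The same holds for the following Hopf
  algebras and their duals.
  \begin{center}
    \begin{tabular}{l|l}
      Hopf algebra & ranks in degrees $0,1,2,\dots$\\
      \hline
      permutations (Malvenuto--Reutenauer) & $1,1,2,6$\\
      Baxter permutations & $1,1,2,6$\\
      set partitions & $1,1,2,5$\\
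      rooted forests (Connes--Kreimer) & $1,1,2,4,9$\\
      simple graphs & $1,1,2,4,11$\\
      packed words, parking functions & $1,1,3$
    \end{tabular}
  \end{center}
  A graded Hopf algebra whose ranks grow faster than every exponential
  is not even a graded subquotient of the Grothendieck group of a Hopf
  tower.
\end{corollary}
\begin{proof}
  The free dendriform algebra has ranks $1,r,2r^2,5r^3$ in degrees $0$
  to $3$. Inequality \eqref{ineq} fails in degree $2$ if $r\geq2$, and
  in degree $3$ if $r=1$. In each line of the table, it fails for the
  last entry. The last claim follows from the bound $r(r+1)^{n-1}$.
\end{proof}

The group of projective modules has the same ranks as $G$, so the
corollary applies to it as well.

\section{The largest towers}

Let $\qsym$ be the Hopf algebra of quasi-symmetric functions. In degree
$n\geq1$, we index its fundamental basis $F_w$ by the words $w$ of
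length $n-1$ in two letters $a$ and $d$, for ascent and descent. The
element of degree $1$ is written $F$. Let us recall three standard
facts (see \cite{MR}).
\begin{itemize}
\item For $0<k<n$, the component $\Delta_{k,n-k}F_w$ is
  $F_{w'}\otimes F_{w''}$, where $w'$ and $w''$ are the factors of $w$
  before and after its $k$-th letter.
\item The product of two basis elements is the sum of the $F_w$, where
  $w$ runs over the descent words of the shuffles of two permutations,
  on disjoint alphabets, with the given descent words.
\item The primitive elements of degree $n$ are the multiples of
  $M_n=\sum_w(-1)^{d(w)}F_w$, where $d(w)$ is the number of letters $d$
  in $w$.
\end{itemize}

\begin{proposition}
  \label{basic}
  Consider a Hopf tower with $g_1=1$ and $g_2=2$. Assume that every
  simple $A_n$-module stays simple over $A_1^{\otimes n}$. Then there
  is an isomorphism of Hopf algebras $G\simeq\qsym$ that sends the
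  simple modules to the fundamental basis.
\end{proposition}
\begin{proof}
  Let $S$ be the simple $A_1$-module, and call $a$ and $d$ the two
  simple $A_2$-modules. By the hypothesis, a simple module $L$ stays
  simple over every subalgebra $A_{n_1}\otimes\dots\otimes A_{n_k}$. By
  reciprocity, $L$ is then a quotient of the module induced from this
  restriction. In particular, every simple $A_n$-module occurs in
  $S^n$.

  Let $w(L)$ be the word whose $i$-th letter is the $A_2$-factor of the
  restriction of $L$ to
  $A_1^{\otimes(i-1)}\otimes A_2\otimes A_1^{\otimes(n-i-1)}$. The map
  $\Psi:G\to\qsym$ defined by $\Psi(1)=1$ and $\Psi(L)=F_{w(L)}$ is a
  morphism of coalgebras. Let us prove that it is multiplicative, by
  induction on the total degree $n$.

  Let $x,y$ be simple modules of positive degrees, with sum $n$. By the
  induction hypothesis, $\Psi(xy)-\Psi(x)\Psi(y)$ is primitive, so that
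  \begin{equation}
    \label{defect}
    \Psi(xy)=\Psi(x)\Psi(y)+\varepsilon(x,y)\,M_n
  \end{equation}
  for some integer $\varepsilon(x,y)$. The left side has nonnegative
  coefficients. Let us first show that $\varepsilon(x,S)=0$.

  If $n=2$, then $S^2$ has two composition factors, as
  $\Delta_{1,1}(S^2)=2\,S\otimes S$. Both $a$ and $d$ occur in it, so
  $\Psi(S^2)=F_a+F_d=F^2$.

  Let $n=3$. One has $F_aF=F_{aa}+F_{ad}+F_{da}$ and
  $F_dF=F_{dd}+F_{ad}+F_{da}$. So $\varepsilon(a,S)$ and
  $\varepsilon(d,S)$ are $0$ or $1$. Assume that one of them is $1$,
  for instance $\varepsilon(a,S)$. Then $\Psi(aS)=2F_{aa}+F_{dd}$. A
  simple module with word $ad$ would occur in $aS$, so there is none.
  This forces $\varepsilon(d,S)=1$. Every simple $A_3$-module occurs in
  $aS$ or $dS$, hence has word $aa$ or $dd$. By restriction, every
  simple $A_4$-module has word $aaa$ or $ddd$. This is absurd, because
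  $\Delta_{2,2}(S^4)=6\,S^2\otimes S^2$ contains $a\otimes d$.

  Let $n\geq4$. If $\varepsilon(x,S)\neq0$, then $\Psi(x)F$ must
  contain all the $2^{n-2}$ words $w$ for which $d(w)$ has some fixed
  parity. But $\Psi(x)F$ has $n$ terms, obtained by inserting a new
  largest letter in a permutation. Insertion at the end keeps the
  number of descents, and insertion at the start adds one. So at most
  $n-1$ terms have a given parity, and $n-1<2^{n-2}$.

  We have proved that $\varepsilon(x,S)=0$, whence $\Psi(S^n)=F^n$. Let
  $\zeta(z)$ be the coefficient of $F_{a\cdots a}$ in $\Psi(z)$. Then
  $\zeta(S^k)=1$ for $1\leq k\leq n$. There is therefore exactly one
  simple $A_k$-module $L_k$ with word $a\cdots a$. For $0<k<n$, one has
  \begin{equation}
    1=\zeta(S^kS^{n-k})=\sum_{x,y}\,[S^k:x]\,[S^{n-k}:y]\,\zeta(xy),
  \end{equation}
  where all the multiplicities are positive. The module $L_n$ occurs in
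  $L_kL_{n-k}$. So $\zeta(xy)$ is $1$ for this pair and $0$ for all
  others, which means that $\zeta(xy)=\zeta(x)\zeta(y)$. This is also
  the coefficient of $F_{a\cdots a}$ in $\Psi(x)\Psi(y)$. By
  \eqref{defect}, one gets $\varepsilon(x,y)=0$, and the induction is
  complete.

  Finally, all the $2^{n-1}$ words occur in $\Psi(S^n)=F^n$, and
  $g_n\leq2^{n-1}$ by Theorem \ref{bound}. So $L\mapsto w(L)$ is a
  bijection.
\end{proof}

\begin{theorem}
  \label{extremal}
  Consider a dualizing Hopf tower with $g_1=1$. One has $g_n=2^{n-1}$
  for all $n\geq1$ if and only if there is an isomorphism of Hopf
  algebras $G\simeq\qsym$ that sends the simple modules to the
  fundamental basis.
\end{theorem}
\begin{proof}
  Only one direction needs a proof. If $g_n=2^{n-1}$ for all $n\geq1$,
  then \eqref{ineq} is an equality in every degree. By Lemmas
  \ref{trace} and \ref{positive}, one has $c(L)=1$ for every simple
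  module $L$, and its restriction to $A_{n-1}\otimes A_1$ is simple. By
  induction, $L$ stays simple over $A_1^{\otimes n}$. One concludes by
  Proposition \ref{basic}.
\end{proof}

\section{A tower on permutations}

\subsection{Source and target}

For $\sigma\in\sym_n$, let the \textbf{source} $s(\sigma)$ be the
element of $\av_n$ that has the same decreasing tree as $\sigma$. Let
the \textbf{target} be $t(\sigma)=s(\sigma^{-1})^{-1}$. Both maps fix
$\av_n$. For example, $s(132)=231$ and $t(132)=312$.

\begin{lemma}
  \label{commute}
  The maps $s$ and $t$ commute with $\ominus$ and with
  $\sigma\mapsto\sigma\oplus1$. The map $s$ commutes with
  $\sigma\mapsto\sigma|_I$, and the map $t$ commutes with
  $\sigma\mapsto\sigma^{\leq k}$ and $\sigma\mapsto\sigma^{>k}$.
\end{lemma}
\begin{proof}
  For $s$, the operations involved preserve avoiding permutations, and
  they descend to trees by Lemma \ref{descend}. For $t$, take inverses
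  and use $(\sigma\ominus\tau)^{-1}=\tau^{-1}\ominus\sigma^{-1}$.
\end{proof}

For $e,f\in\av_n$, let
\begin{equation}
  C(e,f)=\#\{\sigma\in\sym_n\mid s(\sigma)=e,\ t(\sigma)=f\}.
\end{equation}
This is the value of the bilinear form of $\dend$ on the trees of $e$
and $f^{-1}$. So $C$ is the Gram matrix of $\dend$ with its columns
permuted. The following triangularity is due to Hivert, Novelli and
Thibon \cite{HNT}. We include a proof in our notation.

\begin{lemma}
  \label{triangular}
  There is a total order $\prec$ on $\av_n$ such that
  $t(\sigma)\prec s(\sigma)$ for every $\sigma\notin\av_n$. In
  particular, $C$ is unitriangular.
\end{lemma}
\begin{proof}
  Let $p_1<\dots<p_k$ be the positions of the right-to-left maxima of
  $\sigma$, let $v_1>\dots>v_k$ be their values, and let $v_{k+1}=0$.
  The $p_j$ can be read on $T(\sigma)$, and the $v_j$ on
  $T(\sigma^{-1})$. So $s$ preserves the $p_j$ and $t$ preserves the
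  $v_j$.

  The letters greater than $v_{j+1}$ are among the first $p_j$ letters.
  Hence $n-v_{j+1}\leq p_j$, with equality if and only if $p_j$ is a
  cut. Equality holds for an avoiding permutation, since a letter less
  than $v_{j+1}$ placed before $v_j$ would create a pattern $132$.
  Therefore
  \begin{equation}
    p_j(t(\sigma))=n-v_{j+1}(\sigma)\leq p_j(\sigma)=p_j(s(\sigma)).
  \end{equation}
  If equality holds for all $j$, then
  $\sigma=(\alpha_1\oplus1)\ominus\dots\ominus(\alpha_k\oplus1)$ for
  smaller permutations $\alpha_j$. By Lemma \ref{commute}, $s$ and $t$
  then act on each $\alpha_j$ separately.

  Order $\av_n$ lexicographically, first by $(k,p_1,\dots,p_k)$ and
  then recursively by $(\alpha_1,\dots,\alpha_k)$. The claim follows by
  induction on $n$.
\end{proof}

A unitriangular matrix with nonnegative entries has permanent $1$. No
other permutation of the columns can therefore give a nonzero diagonal,
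and $C$ is the conjectural Cartan matrix of \cite{HNT}.

\subsection{The algebras}

A block of $\sigma$ is called \textbf{active} if it contains a pattern
$132$. Let $I(\sigma)$ be the union of the active blocks. By Lemma
\ref{commute}, one obtains $s(\sigma)$ from $\sigma$ by applying $s$
inside each active block, keeping its set of letters, and leaving the
other positions unchanged. The same holds for $t$.

Let us say that $(\sigma,\tau)$ is \textbf{composable} if
$s(\sigma)=t(\tau)$ and $I(\sigma)\cap I(\tau)=\emptyset$. In this
case, let $\sigma\cdot\tau$ be the word that agrees with $\sigma$ on
$I(\sigma)$ and with $\tau$ elsewhere.

\begin{lemma}
  \label{compose}
  If $(\sigma,\tau)$ is composable, then $\sigma\cdot\tau$ is a
  permutation, which agrees with $\sigma$ outside $I(\tau)$. Its active
  blocks are those of $\sigma$ and those of $\tau$. One has
  $s(\sigma\cdot\tau)=s(\tau)$ and $t(\sigma\cdot\tau)=t(\sigma)$.
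\end{lemma}
\begin{proof}
  Let $B$ be an active block of $\sigma$. Its two ends are cuts of
  $s(\sigma)=t(\tau)$. They are not interior to an active block of
  $\tau$, so they are also cuts of $\tau$. Thus $\sigma$ and $\tau$
  have the same set of letters on $B$. This shows that
  $\sigma\cdot\tau$ is a permutation, with the stated active blocks.

  The four words $s(\sigma)$, $t(\tau)$, $\tau$ and $s(\tau)$ agree
  outside $I(\tau)$. The four words $t(\tau)$, $s(\sigma)$, $\sigma$
  and $t(\sigma)$ agree outside $I(\sigma)$. The other claims follow,
  block by block.
\end{proof}

Let $A_n$ be the vector space with basis $\sym_n$. Define the product
of $\sigma$ and $\tau$ to be $\sigma\cdot\tau$ if the pair is
composable, and $0$ otherwise.

\begin{proposition}
  \label{algebra}
  The space $A_n$ is an associative algebra of finite global dimension,
  and inversion of permutations is an anti-automorphism. Its simple
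  modules $S_e$ are one-dimensional and indexed by $\av_n$. Their
  projective covers $P_e$ satisfy $[P_e:S_f]=C(e,f)$.
\end{proposition}
\begin{proof}
  By Lemma \ref{compose}, either bracketing of
  $\sigma\cdot\tau\cdot\upsilon$ is nonzero exactly when
  $s(\sigma)=t(\tau)$, $s(\tau)=t(\upsilon)$ and the three sets of
  active positions are pairwise disjoint. Both are then equal to
  $\sigma$ on $I(\sigma)$, to $\tau$ on $I(\tau)$ and to $\upsilon$
  elsewhere.

  Inversion exchanges source and target and preserves the pattern
  $132$. It sends a block $B$ to the block $n+1-B$. The two
  descriptions of $\sigma\cdot\tau$, from $\sigma$ and from $\tau$,
  then show that it reverses the product.

  The elements of $\av_n$ are orthogonal idempotents with sum $1$. The
  other permutations span an ideal, which is nilpotent because active
  positions add up. This gives the simple modules, and $P_e=A_n\cdot e$.
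  The space $f\cdot A_n\cdot e$ has for basis the permutations of
  source $e$ and target $f$.

  By Lemma \ref{triangular}, the radical of $P_e$ only involves simple
  modules $S_f$ with $f\prec e$. By induction along $\prec$, every
  simple module has finite projective dimension.
\end{proof}

\subsection{The embeddings}

Fix $m$ and $n$. A permutation $\pi\in\sym_{m+n}$ is \textbf{split} if
no active block contains both positions $m$ and $m+1$. Let us call
$\pi|_{[1,m]}$ and $\pi|_{[m+1,m+n]}$ the two \textbf{parts} of $\pi$.

Assume that $\pi$ is split, with parts $\sigma$ and $\tau$. A block of
$\pi$ that is not active restricts to avoiding permutations. So the
active blocks of $\pi$ are exactly those of $\sigma$ and those of
$\tau$, the latter shifted by $m$. It follows that $s(\pi)$ has parts
$s(\sigma)$ and $s(\tau)$, and that $t(\pi)$ has parts $t(\sigma)$ and
$t(\tau)$.

For $\sigma\in\sym_m$ and $\tau\in\sym_n$, define
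\begin{equation}
  \rho(\sigma\otimes\tau)=
  \sum_{\pi\text{ split with parts }\sigma,\,\tau}\pi .
\end{equation}
This is a truncation of the Malvenuto--Reutenauer product.

\begin{proposition}
  \label{tower}
  The algebras $A_n$ and the maps $\rho$ form a tower.
\end{proposition}
\begin{proof}
  The sums $\rho(\sigma\otimes\tau)$ have disjoint supports, and each
  contains the term $\sigma\ominus\tau$. So $\rho$ is injective. A
  split permutation is avoiding if and only if its parts are, so that
  $\rho(1\otimes1)=1$.

  Let $\pi$ and $\pi'$ be split, with parts $(\sigma,\tau)$ and
  $(\sigma',\tau')$. If $(\pi,\pi')$ is composable, then so are
  $(\sigma,\sigma')$ and $(\tau,\tau')$. Moreover $\pi\cdot\pi'$ is
  then split, with parts $\sigma\cdot\sigma'$ and $\tau\cdot\tau'$.

  Conversely, assume that $(\sigma,\sigma')$ and $(\tau,\tau')$ are
  composable, and let $\omega$ be split with parts $\sigma\cdot\sigma'$
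  and $\tau\cdot\tau'$. Define $\pi'$ from $\omega$ by applying $s$
  inside the active blocks that come from $\sigma$ and $\tau$. Define
  $\pi$ from $\omega$ by applying $t$ inside the active blocks that
  come from $\sigma'$ and $\tau'$. Then $\pi$ and $\pi'$ are split with
  the required parts, and $\omega=\pi\cdot\pi'$. This is the only such
  factorization. Indeed $\pi'$ must agree with $\omega$ outside
  $I(\pi)$ and with $s(\pi)$ on $I(\pi)$, and similarly for $\pi$. This
  proves that $\rho$ is multiplicative.

  Finally, both ways of embedding a triple tensor
  $\sigma\otimes\tau\otimes\upsilon$ give the sum of the permutations
  that have these three consecutive parts and in which no active block
  meets two parts.
\end{proof}

Conjugating $\rho$ by inversion gives a second family of embeddings
$\rho^\dagger$, defined by
$\rho^\dagger(\sigma\otimes\tau)=\rho(\sigma^{-1}\otimes\tau^{-1})^{-1}$,
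where inversion is extended linearly.

\begin{theorem}
  \label{hnt}
  The tower $(A_n,\rho)$ has $\dim A_n=n!$ and Cartan matrices $C$.
  Induction of projective modules is given by the dendriform product:
  \begin{equation}
    \label{ind_proj}
    \Ind(P_e\otimes P_f)\simeq\bigoplus_{z\in e*f}P_z .
  \end{equation}
  Let $G$ be endowed with the product given by derived induction along
  $\rho$, and with the coproduct given by restriction along
  $\rho^\dagger$. Then $e\mapsto[P_e]$ is an isomorphism of Hopf
  algebras from $\dend$ to $G$.
\end{theorem}
\begin{proof}
  The first sentence follows from Propositions \ref{algebra} and
  \ref{tower}. For avoiding $e$ and $f$, the idempotent
  $\rho(e\otimes f)$ is the sum of the avoiding permutations with parts
  $e$ and $f$. By \eqref{lr}, these are the terms of $e*f$. This gives
  \eqref{ind_proj}.

  By Lemma \ref{triangular}, the classes $[P_e]$ form a basis of $G$.
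  As the global dimensions are finite, derived induction is defined on
  $G$, and it is computed on this basis by \eqref{ind_proj}. So our map
  is an isomorphism of rings.

  The idempotent $\rho^\dagger(e\otimes f)$, for $e\in\av_m$, is the
  sum of the avoiding $z$ with $z^{\leq m}=e$ and $z^{>m}=f$. The
  restriction of $S_z$ along $\rho^\dagger$ is therefore
  $S_{z^{\leq m}}\otimes S_{z^{>m}}$. By Lemma \ref{commute}, the map
  $\sigma\mapsto[S_{t(\sigma)}]$ is then a morphism of coalgebras from
  $\bigoplus_n\ZZ\sym_n$ to $G$. It sends the element $e$ of $\dend$ to
  $\sum_{s(\sigma)=e}[S_{t(\sigma)}]=[P_e]$.
\end{proof}

By Corollary \ref{nogo}, this is not a Hopf tower. In fact, one cannot
avoid deriving the induction functor, whatever is done for the
coproduct.

\begin{proposition}
  \label{not_exact}
  In any tower with Cartan matrices $C$ that satisfies
  \eqref{ind_proj}, induction from $A_2\otimes A_3$ to $A_5$ is not
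  exact.
\end{proposition}
\begin{proof}
  The module $P_{312}$ is simple, and it is a composition factor of
  $P_{231}$. As it is projective, it embeds in $P_{231}$. Assume that
  induction is exact. Then $\Ind(P_{21}\otimes P_{312})$ embeds in
  $\Ind(P_{21}\otimes P_{231})$. The first module has the summand
  $P_{43512}$. The second one is a sum of modules $P_z$ in which the
  last three letters of $z$ form a pattern $231$.

  Here are all the permutations with target $43512$ or $52134$.
  \begin{center}
    \begin{tabular}{c|cccc}
      $t(\sigma)=43512$ & $14352$ & $41352$ & $43152$ & $43512$\\
      $s(\sigma)$       & $34251$ & $42351$ & $43251$ & $43512$\\
      \hline
      $t(\sigma)=52134$ & $52134$ & $25134$ & $21534$ & $21354$\\
      $s(\sigma)$       & $52134$ & $45123$ & $43512$ & $32451$
    \end{tabular}
  \end{center}
  So $S_{52134}$ is a composition factor of $P_{43512}$. It must occur
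  in the image of $P_{43512}$ in one of the summands $P_z$. This image
  is not zero, so it also has the composition factor $S_{43512}$. By
  the table, $z=43512$. Its last three letters form a pattern $312$,
  which is a contradiction.
\end{proof}

\section{The coproduct functor}

Let us now return to the setting of \cite{C}. Let $\modu\bt_n$ be the
category of modules over the Tamari lattice, and identify its
Grothendieck group with $\ZZ\bt_n$ by means of the simple modules.

Pulling back modules along an order-preserving map $\phi$ is an exact
functor. On Grothendieck groups, it sends an element $z$ to the sum of
the elements of $\phi^{-1}(z)$. By Lemma \ref{descend}, one can
therefore define exact functors by
\begin{align}
  (M*N)(z)&=M(z|_{[1,m]})\otimes N(z|_{[m+1,m+n]}),\\
  (\Delta_{i,j}L)(x,y)&=\bigoplus_{|J|=j}L(x\sqcup_Jy).
\end{align}
Here $M$, $N$ and $L$ are modules over $\bt_m$, $\bt_n$ and
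$\bt_{i+j}$, and $J$ runs over the subsets of $[1,i+j]$ of size $j$.
The result $\Delta_{i,j}L$ is a module over $\bt_i\times\bt_j$. A
functor lifting the product was first given in \cite{C}. For modules
over products of two Tamari lattices, $*$ will be applied in both
variables.

\begin{theorem}
  \label{tamari}
  The exact functors $*$ and $\Delta_{i,j}$ induce the product and the
  coproduct of $\dend$. They are associative and coassociative up to
  natural isomorphisms. For $i+j=m+n$, there is a natural isomorphism
  \begin{equation}
    \label{mackey}
    \Delta_{i,j}(M*N)\simeq
    \bigoplus\,(\Delta_{p,q}M)*(\Delta_{p',q'}N),
  \end{equation}
  where the sum is over $p+q=m$, $p'+q'=n$ and $p+p'=i$.
\end{theorem}
\begin{proof}
  The first claim is \eqref{lr}. Both bracketings of a triple product
  are the pull-back along the restriction to three consecutive
  intervals. Both iterated coproducts are direct sums indexed by the
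  ordered partitions of the positions in three subsets. In both, the
  summand is the pull-back along the map that places the small, middle
  and large letters on these subsets.

  For \eqref{mackey}, write $J=J'\cup(m+J'')$ with $J'\subseteq[1,m]$
  and $J''\subseteq[1,n]$. Let $q=|J'|$ and $p=m-q$. One has
  \begin{align}
    (x\sqcup_Jy)|_{[1,m]}&=x|_{[1,p]}\sqcup_{J'}y|_{[1,q]},\\
    (x\sqcup_Jy)|_{[m+1,m+n]}&=x|_{[p+1,i]}\sqcup_{J''}y|_{[q+1,j]}.
  \end{align}
  These identities are clear for permutations, and they descend to
  trees by Lemma \ref{descend}. They identify the summand $J$ on the
  left side of \eqref{mackey} with the summand $(J',J'')$ on the right
  side.
\end{proof}

The functor $\Delta_{2,1}$ is not right adjoint to the product. If it
were, the proofs of Lemmas \ref{trace} and \ref{positive} would apply
without change, and would bound the five simple modules of $\bt_3$ by
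$1+1+2$. The same argument applies to any exact functors on these
categories that lift \eqref{lr}. So the adjunction has to be given up
in order to categorify $\dend$ over the Tamari lattices by exact
functors.

\begin{thebibliography}{HNT06}

\bibitem[AS06]{AS}
M.~Aguiar and F.~Sottile.
\newblock Structure of the Loday--Ronco Hopf algebra of trees.
\newblock {\em J. Algebra}, 295:473--511, 2006.

\bibitem[BL09]{BL}
N.~Bergeron and H.~Li.
\newblock Algebraic structures on Grothendieck groups of a tower of algebras.
\newblock {\em J. Algebra}, 321:2068--2084, 2009.

\bibitem[BLL12]{BLL}
N.~Bergeron, T.~Lam, and H.~Li.
\newblock Combinatorial Hopf algebras and towers of algebras: dimension,
quantization and functorality.
\newblock {\em Algebr. Represent. Theory}, 15:675--696, 2012.

\bibitem[Cha09]{C}
F.~Chapoton.
\newblock Some dendriform functors.
\newblock arXiv:0909.2751, 2009.

\bibitem[Fom94]{F}
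S.~Fomin.
\newblock Duality of graded graphs.
\newblock {\em J. Algebraic Combin.}, 3:357--404, 1994.

\bibitem[HNT05]{HNT}
F.~Hivert, J.-C. Novelli, and J.-Y. Thibon.
\newblock The algebra of binary search trees.
\newblock {\em Theoret. Comput. Sci.}, 339:129--165, 2005.

\bibitem[HNT06]{HNT2}
F.~Hivert, J.-C. Novelli, and J.-Y. Thibon.
\newblock Yang--Baxter bases of $0$-Hecke algebras and representation theory
of $0$-Ariki--Koike--Shoji algebras.
\newblock {\em Adv. Math.}, 205:504--548, 2006.

\bibitem[HT72]{HT}
S.~Huang and D.~Tamari.
\newblock Problems of associativity: a simple proof for the lattice property
of systems ordered by a semi-associative law.
\newblock {\em J. Combin. Theory Ser. A}, 13:7--13, 1972.

\bibitem[KT97]{KT}
D.~Krob and J.-Y. Thibon.
\newblock Noncommutative symmetric functions IV: quantum linear groups and
Hecke algebras at $q=0$.
\newblock {\em J. Algebraic Combin.}, 6:339--376, 1997.

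\bibitem[LR98]{LR}
J.-L. Loday and M.~Ronco.
\newblock Hopf algebra of the planar binary trees.
\newblock {\em Adv. Math.}, 139:293--309, 1998.

\bibitem[MR95]{MR}
C.~Malvenuto and C.~Reutenauer.
\newblock Duality between quasi-symmetric functions and the Solomon descent
algebra.
\newblock {\em J. Algebra}, 177:967--982, 1995.

\bibitem[Sta88]{S}
R.~Stanley.
\newblock Differential posets.
\newblock {\em J. Amer. Math. Soc.}, 1:919--961, 1988.

\bibitem[Vir14]{V}
A.~Virmaux.
\newblock Partial categorification of Hopf algebras and representation theory
of towers of $\mathcal{J}$-trivial monoids.
\newblock In {\em Proceedings of FPSAC 2014}, DMTCS Proc., 2014.

\bibitem[Zel81]{Z}
A.~Zelevinsky.
\newblock {\em Representations of finite classical groups: a Hopf algebra
approach}.
\newblock Lecture Notes in Math. 869, Springer, 1981.

\end{thebibliography}

\end{document}
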